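# Logarithmic depth per Trotter step for the Fermi-Hubbard model with one qubit per orbital

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated electrons are a natural target for quantum computers, but reproducing their statistics with qubits costs either memory or time. With one qubit per orbital and nearest-neighbor gates, the best known circuits for a cluster of linear size $\ell$ in $D\ge2$ dimensions spend a depth of order $\ell$ on every Trotter step. We show that $T$ steps on $N$ orbitals can be compiled exactly into $O(NT)$ gates of total depth $O(\ell+T\log\ell)$, without ancillas or measurements. The Jordan-Wigner order follows a hierarchy of cells that drifts across the lattice, and the resulting signs are applied through idle qubits while the evolution continues. We apply the construction to cluster correlation functions and extend it to a trade-off between ancillas and depth.

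## I. Introduction

The Fermi-Hubbard model is the standard minimal description of Mott insulators and cuprate superconductors. Variational cluster methods approach it through the correlation functions of a finite cluster [1], and a quantum computer can supply these for clusters too large to diagonalize. Dallaire-Demers and Wilhelm [2] gave an architecture and a gate decomposition for this task. They use one qubit per spin orbital and a probe coupled to all of these qubits. A Trotter step on $L_c=\ell^D$ sites takes $O(L_c^{(2D-1)/D})$ gates.

This cost has since been lowered several times. In two dimensions, swap networks [3] and traveling parity ancillas [4] give depth $O(\ell)$ per step. Aigner, Klaver, Lanthaler and Lechner [5] reached $O(L_c)$ gates and depth $O(\ell)$ per step on a $D$-dimensional qubit lattice without ancillas. Li, Xu and Ding [6] independently found the underlying two-dimensional primitive. To our knowledge these are the best bounds in this setting.

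Shallower steps have required further resources, namely long-range connectivity or measurements with feedforward [5,7,8], or ancillas. Constant depth is possible with $\Theta(L_c)$ ancillas [9,10]. Sparser encodings exist [11,12], but with one ancilla per block of side $b$ a hopping term extends over a distance of order $b$ [12]. No fixed encoding that represents the fermions on the whole qubit space can be local on a lattice with cycles [13].

This paper contains three results. First, any $T$ layers of local fermionic gates can be executed on a qubit lattice of the same size in depth $O(\ell+T\log\ell)$, with constant overhead in the number of gates. For $T\ge\ell$ this lowers the depth per step from $O(\ell)$ to $O(\log\ell)$. The encoding changes with time, so Ref. [13] is not contradicted. Second, the correlation functions of Ref. [2] can be measured at the same cost with a probe coupled to a single qubit. Third, $n_A$ ancillas reduce the depth per step to $O(\log(N/n_A))$, where $N$ is the number of orbitals.

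Section II describes the layout, the Jordan-Wigner transformation and the measurement circuit. Section III gives the gate decomposition, proves it correct and accounts for Trotter-Suzuki errors. Section IV treats optimality and the use of ancillas.

## II. The Fermi-Hubbard model on a lattice of qubits

### A. Layout of the qubits

Fix $D\ge2$; implied constants may depend on $D$. A *box* is a product of integer intervals. Let $\Lambda\subset\mathbb Z^D$ be a box of $N$ points whose sides lie between $\ell$ and $4\ell$, with $\ell\ge2$. Each point carries one fermionic mode and one qubit, and gates act on nearest neighbors. For $D=2$ the layout is planar.

For a Hubbard cluster $N=2L_c$. The orbital of site $i$ with spin $\sigma\in\{0,1\}$ is placed at $(i_1,\dots,i_{D-1},2i_D+\sigma)$.

A *layer* is a product of even (parity-preserving) fermionic gates on disjoint single modes or nearest-neighbor pairs. We use two facts about routing.

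**(R1)** A gate between the ends of a path of length $d$ costs $O(d)$ gates. One swaps along the path and back, which restores the intermediate qubits. If many such paths each meet $O(1)$ others, coloring them gives total depth $O(d)$. In particular, gates of bounded range cost only a constant factor.

**(R2)** Any permutation of the qubits in a cube of side $d$ takes $O(d)$ layers of nearest-neighbor swaps [14].

### B. Jordan-Wigner orders

A total order $\prec$ on the modes defines an encoding. It sends $\prod_u(c_u^\dagger)^{x_u}|\mathrm{vac}\rangle$, with factors in increasing order, to $|x\rangle$. Sums of bits are taken modulo 2, and $p(C)=\sum_{u\in C}x_u$ is the parity of a set $C$. The anticommutation relations give two rules.

**(J1)** Changing the order is the diagonal operation $(-1)^{Q(x)}$. Here $Q$ is the sum of $x_ux_v$ over the unordered pairs on which the two orders disagree.

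**(J2)** If $C$ is an interval of $\prec$, an even operator on the modes of $C$ acts only on the qubits of $C$. Its image depends only on the order inside $C$.

Every ranking of the axes gives a lexicographic order. The *standard order* ranks them $1,\dots,D$, with axis 1 the most significant. A *wall* is a hyperplane $u_a=z-\frac12$ with $z\in\mathbb Z$. A set of walls cuts a box into *cells*. The associated *two-level order* compares cells lexicographically and uses the standard order inside each cell.

The next lemma is essentially due to Refs. [5,6]. We include a short proof.

**Lemma 1.** *On a box of volume $v$ with sides at most $d$, each of the following takes $O(v)$ gates and depth $O(d)$, using only the qubits of the box:*

*(a) switching between two lexicographic orders;*

*(b) applying one layer in the standard order;*

*(c) switching between the standard order and a two-level order.*

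*Proof.* (a) By (J1), $Q=\sum_{u,w}f(u,w)x_ux_w$, where $f$ depends only on the signs of the differences $u_a-w_a$. CNOT ladders along each axis replace $x$ by its prefix sums $y$. Then $x_u=\sum_{\eta\in\{0,1\}^D}y_{u-\eta}$, with $y=0$ outside the box.

The ordered pair $(u,w)$ now contributes $y_uy_w\sum_{\eta,\eta'}f(u+\eta,w+\eta')$, where points outside the box are omitted. If $u_a\le w_a-2$, flipping $\eta_a$ changes neither a sign nor membership in the box, so the terms cancel in pairs. The same holds with $u$ and $w$ exchanged. Hence $Q$ has bounded range in $y$. Apply the corresponding $Z$ and CZ gates and undo the ladders.

(b) For each axis in turn, make it the least significant. The gates along it then act on consecutive modes, and (J2) applies. Finally restore the standard order.

(c) The slices between walls normal to axis 1 are intervals. Inside each, make axis 2 the most significant, so that the pieces between walls normal to axis 2 become intervals. Continue through all axes, then restore the standard order inside each cell. ∎

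### C. Measuring correlation functions

The cluster method needs $C_{\mu\nu}(\tau)=2\,\mathrm{Re}\,\mathrm{Tr}[\rho\,V^\dagger\sigma_\nu V\sigma_\mu]$. Here $\sigma_\mu,\sigma_\nu$ are Majorana operators, $\rho$ is the cluster state and $V$ is the evolution over a time $\tau$. We assume that $\rho$ has been prepared, as in the resource table of Ref. [2].

The evolution need not be controlled [15]. Prepare a probe in $|+\rangle$ and apply controlled-$\sigma_\mu$, then $V$, then controlled-$\sigma_\nu$. The two branches undergo $V$ and $\sigma_\nu V\sigma_\mu$, so the probe ends with $\langle X\rangle=C_{\mu\nu}/2$.

It suffices to couple the probe to one corner of $\Lambda$. In the standard order, a Majorana operator is a one-qubit Pauli operator times a $Z$ string that fills at most $D$ boxes. For each box, collect its parity on a corner with CNOT ladders, apply a CZ with the probe by (R1), and undo the ladders. The remaining Pauli factor is also handled by (R1). This takes $O(N)$ gates and depth $O(\ell)$, so it remains to implement $V$.

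## III. Time evolution of a cluster

**Theorem 1.** *Let $V$ be a product of $T\ge1$ layers on $\Lambda$. Its image in the standard order can be implemented exactly on the $N$ qubits of $\Lambda$, without ancillas or measurements, using $O(NT)$ nearest-neighbor gates and depth*
$$O\big(\ell+T\log\min(T,\ell)\big).$$
*Each fermionic gate appears once, as a one- or two-qubit gate. All other gates are Clifford gates that depend only on the positions of the fermionic gates.*

### A. The cluster Hamiltonian

In units of the hopping amplitude, the trial Hamiltonians of Ref. [2] have the form
$$\mathcal H'=-\sum_{\langle i,j\rangle,\sigma}(c_{i\sigma}^\dagger c_{j\sigma}+\mathrm{h.c.})+U\sum_in_{i\uparrow}n_{i\downarrow}-\sum_{i,\sigma}\mu_{i\sigma}n_{i\sigma}-\sum_{i,j}(\Delta_{ij}c_{i\uparrow}^\dagger c_{j\downarrow}^\dagger+\mathrm{h.c.}).$$
The field $\mu_{i\sigma}$ contains the chemical potential and the Néel field. The pairing $\Delta_{ij}$ is on-site (s-wave) or between neighbors (d-wave).

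Every term is even and acts on at most two modes within distance 3. Color the terms with $O(1)$ colors so that terms of one color are far apart, and write $\mathcal H'=\sum_\gamma\mathcal H_\gamma$ accordingly. Fermionic swaps bring all pairs of one color together in parallel. Each exponential of $\mathcal H_\gamma$ is therefore a product of $O(1)$ layers, and so is a Trotter step of any fixed order.

### B. Gate decomposition

We use an order in which small cells are intervals, so that gates inside them are cheap, while gates that cross a wall must wait. The walls move faster than the light cone of the circuit, so no causal chain of gates waits for long. Moving the walls produces signs that depend only on cell parities. These parities are conserved for a while, which leaves time to apply the signs in the background.

Work at length scale $s$ is done once in a time proportional to $s$. This kind of amortization goes back to Hennie and Stearns [16].

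We first allow extra qubits in an unknown state. Fix $k\ge1$ and set
$$E_i=12^i,\qquad s_i=32Dk\,E_i\quad(0\le i\le k),\qquad b=s_k .$$
The *workspace* is the cube $[0,b)^D$ with $\kappa$ qubits per site, for a sufficiently large constant $\kappa$. Gates join qubits on equal or neighboring sites. The modes of a box $\Omega$ in this cube are held by one *data* qubit per site of $\Omega$. All other qubits are *borrowed*, meaning that the complete circuit must act on them as the identity.

**Proposition.** *A circuit of at most $b$ layers on $\Omega$ can be implemented in the standard order on the workspace, with $O(b^{D+1})$ gates and depth $O(bk)$.*

Parts 1 to 4 prove the Proposition, and part 5 deduces Theorem 1.

#### 1. Drifting walls

A set $W\subset\mathbb Z$ specifies the walls $u_a=z-\frac12$ for all $z\in W$ and all axes $a$. These cut $\Omega$ into *$W$-cells*.

A *hierarchy* is a chain $W_0\supseteq\dots\supseteq W_k=\emptyset$, and it defines an order. If two modes lie in different $W_i$-cells for some $i$, take the largest such $i$ and compare those cells lexicographically. Otherwise use the standard order. Every $W_i$-cell is then an interval.

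The circuit runs in *rounds* $t=0,\dots,2b-1$. An *$i$-epoch* is a run of $E_i$ rounds starting at a multiple of $E_i$. Define
$$G_j(t)=4E_j\lfloor t/E_j\rfloor+\tfrac12s_j+s_j\mathbb Z,$$
$$W_i(t)=\bigcup_{i\le j<k}G_j(t),\qquad B_i(t)=\bigcup_{i\le j<k}\big[G_j(t)\cup G_j(t-E_j)\big].$$
Round $t$ uses the order $\prec_t$ of the hierarchy $W_i(t)$. The sets $B_i(t)$ also retain the previous position of each wall.

By construction, $W_i(t)$-cells have sides at most $s_i$. The set $B_i(t)$ is constant during each $i$-epoch, and
$$B_i(t)\supseteq B_{i+1}(t)\cup W_i(t-1)\cup W_i(t).\tag{1}$$
Every $z\in G_j(t)\cup G_j(t-E_j)$ is a multiple of $4E_j$ and has the form
$$z=4t+y-\delta,\qquad y\in\tfrac12s_j+s_j\mathbb Z,\quad0\le\delta<8E_j.\tag{2}$$

**Lemma 2.** *Any $s_i$ consecutive integers contain at most 13 elements of $B_i(t)$.*

*Proof.* Consider first the levels $j\ge i$ with $4E_j\ge s_i$. Their elements are all multiples of the smallest such $4E_j$, so together they contribute at most one.

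For the other levels $j\ge i$ we have $\delta<2s_i$. Thus $y$ in (2) lies in a fixed run of $3s_i$ integers. It is a multiple of $s_i/2$, so it takes at most six values. The progressions $\frac12s_j+s_j\mathbb Z$ are disjoint for different $j$, so each $y$ gives at most two values of $z$. ∎

#### 2. Scheduling the gates

An unexecuted gate is *ready* once all earlier gates that share a mode with it have been executed. It is *blocked* in round $t$ if it crosses a wall of $B_0(t)$. In each round we execute all gates that are ready at its start and not blocked.

These gates are disjoint. Even gates on disjoint modes commute, so the schedule preserves the product. Each executed gate lies inside a $B_0(t)$-cell, which gives the following conservation law.

**(C)** The parity of every $B_i$-cell is conserved throughout each $i$-epoch.

**Lemma 3.** *All gates are executed within the $2b$ rounds.*

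*Proof.* We use a delay-sequence argument of the kind known from packet routing [17]. Suppose that some gate remains at the start of round $n-1$, and choose a ready gate $g(n-1)$. Work backward as follows.

- If $g(t)$ was already ready in round $t-1$, it was blocked in that round. Set $g(t-1)=g(t)$.
- Otherwise a gate of an earlier layer, sharing a mode with $g(t)$, was executed in round $t-1$. Call it $g(t-1)$.

The second case occurs at most $b-1$ times. Hence $n\le b+n'$, where $n'$ counts the rounds $t<n$ in which $g(t)$ is blocked.

Fix an axis $a$ and a level $j$. Let $z(t)$ be the largest $a$-coordinate of a mode of $g(t)$. Consecutive gates share a mode, so $z$ changes by at most 1 per round. Therefore $\varphi(t)=4t-z(t)$ increases by 3, 4 or 5 per round.

If a level-$j$ wall normal to $a$ blocks $g(t)$, then (2) gives
$$\varphi(t)\in\tfrac12s_j+s_j\mathbb Z+[0,8E_j).$$
Each of these windows contains at most $\lceil8E_j/3\rceil\le3E_j$ values of $\varphi$. At most $5n/s_j+2$ windows are met. Summing over axes and levels,
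$$n'\le D\sum_{j<k}3E_j\Big(\frac{5n}{s_j}+2\Big)\le\frac{15n}{32}+DE_k\le\frac{15n+b}{32}.$$
It follows that $n\le33b/17<2b$. ∎

#### 3. The sign of a change of order

**Lemma 4.** *Let $t\ge1$, and let $j<k$ be the largest index for which $E_j$ divides $t$. The form in (J1) for the change from $\prec_{t-1}$ to $\prec_t$ is $Q_0+\dots+Q_j$, where:*

*(a) $(-1)^{Q_0}$ can be applied to the data with $O(b^D)$ gates in depth $O(k)$;*

*(b) for $i\ge1$, $Q_i$ is a sum of products $p(C)p(C')$, in each of which $C$ and $C'$ are $B_{i-1}(t)$-cells inside a common box with sides at most $s_{i+1}$.*

*Proof.* Start from either hierarchy $W=W(t-1)$ or $W=W(t)$. Replace $W_0,\dots,W_j$ by $B_0(t),\dots,B_j(t)$, one at a time and in this order. By (1), every intermediate chain is a hierarchy. Both sequences end at the same hierarchy, because $W_i(t-1)=W_i(t)$ for $i>j$. The forms in (J1) add under composition, so we let $Q_i$ be the sum of the two forms that arise when level $i$ is replaced.

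Replacing level $i$ affects only pairs in a common $W_{i+1}$-cell. For $i=0$ it changes one two-level order into another inside each $W_1$-cell. Lemma 1(c) then gives (a), since $s_1=O(k)$.

For $i\ge1$, level $i-1$ already equals $B_{i-1}(t)$. A pair inside one $B_{i-1}(t)$-cell is compared at lower levels and is unaffected. Any other pair in a common $W_{i+1}$-cell is compared at level $i$ or $i-1$, both before and after the replacement. Whether it is reversed thus depends only on the two $B_{i-1}(t)$-cells $C,C'$ that contain it. Summing $x_ux_v$ over $C\times C'$ gives $p(C)p(C')$. ∎

By (C), the sign $(-1)^{Q_{i+1}}$ that arises in round $t$ may be applied at any time during the $i$-epoch that starts at $t$. We assign this task to level $i$.

#### 4. Applying the signs with borrowed qubits

*Wiring.* For $0\le i<k$, *bus $i$* consists of one borrowed qubit at every site with at least $D-1$ coordinates congruent to $i$ modulo $s_i$. Its *nodes* are the sites where all coordinates are congruent to $i$. There is one node in each aligned cube of side $s_i$, and straight bus segments join adjacent nodes. Each node of level $i+1$ is a diagonal neighbor of a node of level $i$.

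Since $k\le s_0$ and $s_0$ divides $s_i$, a coordinate satisfies the congruence for at most one level. A site therefore lies on at most $D$ buses.

Each node also holds $2\cdot14^D$ borrowed *register* qubits. In every $i$-epoch, each $B_i$-cell $C$ is assigned two registers $r_C,r'_C$, at the node of the aligned cube that contains its lowest corner. There are enough of them by Lemma 2, allowing one more position per axis for the boundary of $\Omega$. A constant $\kappa$ therefore suffices.

*Operations.* In an $i$-epoch starting at round $t$, write $Q_{i+1}=\sum M_{CC'}\,p(C)p(C')$. Set $M=0$ if no such term arises in that round. Level $i$ has four operations:

- **Add** performs $r_C\leftarrow r_C+p(C)$ for all $B_i$-cells.
- **Add′** does the same to $r'_C$.
- **Sign** applies $(-1)^{\sum M_{CC'}r_Cr'_{C'}}$.
- **Lift** adds each $r_C$ to a specified register of the $B_{i+1}$-cell that contains $C$.

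Sign and Lift consist of commuting two-qubit gates. By Lemmas 2 and 4 there are $O(1)$ such gates per node, each spanning $O(1)$ segments of bus $i$. By (R1), both operations take depth $O(s_i)$ and $O(s_i\,b^D/s_i^D)=O(b^D)$ gates. Neither involves the data.

Every $i$-epoch is divided into twelve *slots*, which contain
$$\text{Sign, Add, Sign, Add}',\ \text{Sign, Add, Sign, Add}';\quad\text{Lift, Add, Lift, Add}.\tag{3}$$
For $i\ge1$, the slots are the twelve $(i-1)$-epochs that make up the epoch.

The last four slots are used only when the $i$-epoch is itself an Add or Add′ slot of level $i+1$. In that case Lift targets the corresponding register, and these four slots implement the addition for level $i+1$. Otherwise they are empty. The repetitions cancel the unknown register contents, as in the borrowed-qubit constructions of Ref. [18].

At level 0, additions are done directly. CNOT ladders collect $p(C)$ on the lowest corner of $C$, (R1) adds it to the register, and the ladders are undone. This takes depth $O(s_0)=O(k)$ and $O(b^D)$ gates.

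*One round.* Round $t$ has four steps.

1. If $t\ge1$, apply $(-1)^{Q_0}$.
2. Run the twelve slots of level 0 in sequence.
3. In parallel for all $i\ge1$, advance the Sign or Lift circuit in progress, if any, by $O(k)$ layers.
4. Execute the scheduled fermionic gates, using Lemma 1(b) in each $W_0(t)$-cell.

A slot of level $i\ge1$ lasts $E_{i-1}$ rounds and $s_i/E_{i-1}=O(k)$, so each circuit in step 3 finishes within its slot. Level $i$ touches the registers of level $i+1$ only during an addition slot of that level, when level $i+1$ runs no circuit of its own. Circuits in progress at different levels therefore act on disjoint qubits. By (J2), step 4 applies the image of its gates in the order $\prec_t$.

*Correctness.* Expand the circuit in the computational basis. Fix the initial borrowed bits and a history of data configurations with nonzero amplitude under the operations of step 4. Steps 1 to 3 leave the data bits unchanged and map basis states to signed basis states. By (C), the vector $p$ of $B_i$-cell parities is constant along this history during each $i$-epoch.

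We show by induction that every addition acts as specified. This holds at level 0. Assume it at level $i$. Each level-$i$ register then receives $p(C)$ an even number of times in each part of (3), so it is restored. The two Lifts add to the target register of a $B_{i+1}$-cell $C^+$ the value
$$\sum_{C\subseteq C^+}r_C+\sum_{C\subseteq C^+}\big(r_C+p(C)\big)=p(C^+).$$
This proves the claim at level $i+1$.

The four Sign operations of an $i$-epoch therefore contribute the exponent
$$r^{\mathsf T}Mr'+(r+p)^{\mathsf T}Mr'+(r+p)^{\mathsf T}M(r'+p)+r^{\mathsf T}M(r'+p)=p^{\mathsf T}Mp=Q_{i+1}.$$
All epochs are completed, because $E_{k-1}$ divides $2b$. Thus every history acquires exactly the signs of Lemma 4, and all borrowed bits return to their initial values. By linearity and Lemma 3, the rounds implement the fermionic circuit with input order $\prec_0$ and output order $\prec_{2b-1}$, and they act as the identity on the borrowed qubits.

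*Cost.* There are $2b$ rounds of depth $O(k)$. Steps 1, 2 and 4 use $O(b^D)$ gates per round. Step 3 uses $\sum_{i\ge1}(2b/E_{i-1})\,O(b^D)=O(b^{D+1})$ gates in total.

To pass from the standard order to $\prec_0$, apply Lemma 1(c) with walls $W_i(0)$ inside each $W_{i+1}(0)$-cell, for $i=k-1,\dots,0$. This takes depth $O(\sum_is_i)=O(b)$ and $O(kb^D)$ gates. The final conversion is analogous. The Proposition follows. ∎

#### 5. Borrowing from the rest of the cluster

We now prove Theorem 1 by letting the parts of $\Lambda$ take turns. Fix an integer $\lambda$ with $\lambda^D\ge\kappa$. Choose the largest $k\ge1$ for which
$$b=32Dk\,12^k\le\min(T,\ell/\lambda).$$
If there is none, then $\min(T,\ell)=O(1)$, and Lemma 1(b) gives $O(NT)$ gates and depth $O(\ell T)=O(\ell+T)$. Otherwise $b=\Theta(\min(T,\ell))$, since successive values of $b$ differ by a factor of at most 24. Also $k=O(\log b)$.

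Cut the circuit into *slabs* of at most $h=\lfloor b/(2D+2)\rfloor$ layers. We split each slab along light cones, in the spirit of Ref. [19]. For $\alpha=0,\dots,D$, consider the wall sets
$$F_\alpha=2h\big(\alpha+(D+1)\mathbb Z\big),$$
whose cells have sides at most $b$.

The causal past of a gate within its slab, including the gate itself, spans at most $2h$ sites along each axis. Along one axis it can cross a wall of at most one $F_\alpha$. There are only $D$ axes, so it avoids some $F_\alpha$ entirely. Assign the gate to the smallest such $\alpha$.

A predecessor has a smaller past, so its index is no larger. The slab can therefore be executed in stages $\alpha=0,\dots,D$. Stage $\alpha$ is a product of circuits of at most $h$ layers on the $F_\alpha$-cells.

For each stage, switch to the two-level order of $F_\alpha$ by Lemma 1(c). By (J2), the circuit of a cell now acts only on that cell's qubits. Color the cells by their index vectors modulo a constant, so that cells of one color are more than $2\lambda b$ apart. Treat the colors in turn, as follows.

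1. Enclose each cell of the current color in a cube of side $\lambda b$ inside $\Lambda$. These cubes are disjoint.
2. View each cube as a workspace whose sites are subcubes of side $\lambda$. By (R2), move the cell's qubits to the data positions. The other qubits of the cube are borrowed.
3. Apply the Proposition and undo the permutation.

Then return to the standard order. There are $O(N/b^D)$ cells, so one slab costs $O(Nb)$ gates and depth $O(\ell+bk)$. There are $O(T/b)$ slabs. The total is $O(NT)$ gates and depth
$$O(T\ell/b+Tk)=O\big(\ell+T\log\min(T,\ell)\big).$$
Apart from the fermionic gates themselves, only $Z$, CZ, CNOT and swap gates were used, and the schedule depends only on gate positions. ∎

### C. Trotter-Suzuki errors

The compilation is exact, so the only error comes from the product formula. For a formula of fixed order $\chi$, one step of length $\Delta\tau$ has operator-norm error $O(\xi\,\Delta\tau^{\chi+1})$ [20], where
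$$\xi=\sum_{\gamma_1,\dots,\gamma_{\chi+1}}\big\|[\mathcal H_{\gamma_{\chi+1}},\cdots[\mathcal H_{\gamma_2},\mathcal H_{\gamma_1}]\cdots]\big\|.$$
Even terms on disjoint modes commute, so only $O(N)$ nested commutators of individual terms are nonzero. For bounded couplings this gives $\xi=O(N)$. Error $\epsilon$ at time $\tau$ is therefore reached with
$$n_T=O\big(1+\tau(N\tau/\epsilon)^{1/\chi}\big)$$
steps. One run of the circuit in Sec. II C then uses $N+1$ qubits, $O(Nn_T)$ gates and depth $O(\ell+n_T\log\ell)$.

For example, take $\epsilon$ fixed and $\tau$ of order $\ell$, the time an excitation needs to cross the cluster. For any $\eta>0$, a sufficiently high order gives depth $O(\ell^{1+\eta})$. Compiling each step separately with Ref. [5] gives $O(\ell^{2+\eta})$.

## IV. Scaling with the size of the cluster

The additive term $\ell$ in Theorem 1 is necessary. Take the lowest corner of $\Lambda$ as the origin $u$, and let $v=(1,0,\dots,0)$ and $w=(0,\ell-1,0,\dots,0)$. In the standard order $w$ lies between $u$ and $v$.

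Apply $\exp[\frac\pi4(c_u^\dagger c_v^\dagger-c_vc_u)]$ to a basis state in which only $w$ may be occupied. Qubits $u,v$ end in $(|00\rangle\pm|11\rangle)/\sqrt2$, with the sign set by $x_w$. A signal must cross a distance $\ell-1$, so the depth is at least $\ell-1$. Theorem 1 thus has optimal worst-case depth for $T\le\ell/\log\ell$. Up to a constant factor, that many steps need no more depth than a single one.

Ancillas lower the remaining logarithm. We combine Theorem 1 with the auxiliary Majorana modes of Ref. [9], placed on a coarse lattice as the ancillas are in Ref. [12].

**Theorem 2.** *Let $2D+2\le b\le\ell$. Cut $\Lambda$ by walls into tiles with sides in $[b,2b)$, and attach $3^D$ ancillas in state $|0\rangle$ to the lowest corner of each tile. The unitary of Theorem 1 can then be implemented with $O(NT)$ gates in depth $O(\ell+T\log b)$, with the ancillas returned to $|0\rangle$.*

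*Proof.* For $T\le b$ use Theorem 1. Otherwise treat the ancillas as auxiliary modes, initially ordered tile by tile after all physical modes. Let $p(X)$ and $a(X)$ be the physical and auxiliary parities of tile $X$.

For each pair of tiles $X,Y$ that touch, even at a corner, reserve one auxiliary mode in each, with Majorana operators $\gamma$ and $\gamma'$. Set $S_{XY}=i\gamma\gamma'$. These operators commute with each other and with all physical gates.

*Preparation.* One even gate per pair makes every $S_{XY}=1$. The auxiliary modes form a coarse box with sides $O(\ell/b)$, on which these gates amount to $O(1)$ layers. Apply Lemma 1(b) to this box, paying $O(b)$ per gate by (R1).

Next, group the physical modes by tile using Lemma 1(c). Then move each tile's auxiliary modes directly behind its physical modes in the order. This last change has $Q=\sum_{X\prec Y}a(X)p(Y)$. Once the parities are collected on the tile corners, it is a switch of lexicographic orders on the $(D+1)$-dimensional box $\{\text{tiles}\}\times\{p,a\}$, so Lemma 1(a) applies. The whole preparation takes $O(N)$ gates and depth $O(\ell)$, and it is reversed at the end.

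*Evolution.* Use the slabs and stages of Sec. III B 5 with this value of $b$. A cell meets mutually touching tiles $X_0,\dots,X_m$, which form a box with sides in $[b,4b)$. Let $V'$ be the cell's circuit, and define the Hermitian unitary
$$K=\prod_{j=1}^mS_{X_0X_j}^{\,p(X_j)}.$$
It acts as the identity on the subspace where all $S_{XY}=1$. Since $V'$ preserves this subspace, we may apply $KV'K$ in place of $V'$.

For $j\ge1$ we have $K(-1)^{p(X_j)+a(X_j)}K=(-1)^{a(X_j)}$, which commutes with $V'$. Hence $KV'K$ conserves the total parity of each such tile. Being even, it also conserves that of $X_0$. By (J1), its image does not depend on how whole tiles are ordered. We may thus compute it as if $X_0,\dots,X_m$ were consecutive, and by (J2) it acts only on their qubits.

On those qubits, move the auxiliary modes to the end of the order and apply $K$. Both operations involve only $O(1)$ tile parities and auxiliary qubits. Switch the physical modes to the standard order by Lemma 1(c), apply $V'$ by Theorem 1, and reverse the preliminary steps. This takes $O(b^{D+1})$ gates and depth $O(b\log b)$.

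Color the cells with $O(1)$ colors so that cells of one color use disjoint tiles. Summing over the $O(T/b)$ slabs proves the claim. ∎

Since $n_A=\Theta(N/b^D)$, the depth per step is $O(\log(N/n_A))$. For example, $N/\log N$ ancillas give $O(\log\log N)$. Table I compares the methods.

| Method | Couplings | Ancillas | Gates | Depth |
|---|---|---|---|---|
| Ref. [2] | chain, probe coupled to all | 0 | $TN^{3/2}$ | $TN^{3/2}$ |
| Swap network [3] | chain | 0 | $TN^{3/2}$ | $T\sqrt N$ |
| Order switching [5] | square lattice | 0 | $TN$ | $T\sqrt N$ |
| Local encodings [9,10] | square lattice | $\Theta(N)$ | $TN$ | $T$, plus encoding |
| **Theorem 1** | square lattice | 0 | $TN$ | $\sqrt N+T\log N$ |
| **Theorem 2** | square lattice | $n_A$ | $TN$ | $\sqrt N+T\log(N/n_A)$ |

*Table I. Upper bounds, up to constant factors, for $T$ Trotter steps on $N$ orbitals in two dimensions. The probe is not counted as an ancilla.*

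## V. Conclusion

On a qubit lattice without spare qubits, a single fermionic gate can require a signal to cross the device. We have shown that this delay need not be paid at every Trotter step. In summary:

1. One qubit per spin orbital and nearest-neighbor gates suffice, with one further qubit for correlation functions.
2. $T$ steps take $O(NT)$ gates and depth $O(\ell+T\log\ell)$ in any fixed dimension $D\ge2$.
3. The compilation is exact and adds only Clifford gates.
4. The depth is optimal in the worst case for $T\le\ell/\log\ell$.
5. With $n_A$ ancillas, the depth per step becomes $O(\log(N/n_A))$.

The improvement is asymptotic. The constants were chosen to keep the proofs short, and we claim no advantage over Ref. [5] at present cluster sizes. Gibbs-state preparation by phase estimation needs a controlled evolution and is not covered. Whether the logarithm can be removed without ancillas remains open.
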